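\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\into}{\hookrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Disk knot cobordism via spiral Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's theorem that two PL locally-flat disk knots $D^{2n-1}\into D^{2n+1}$, $n>1$, with isotopic boundary knots are cobordant rel boundary if and only if their Seifert matrices are cobordant. Like the original, the proof is a reduction to Levine's theorem on sphere knots. The reduction now rests on one observation: any two Seifert surfaces for the boundary knot can be joined by a hypersurface whose intersection form is zero, namely a piece of the infinite cyclic cover, embedded like a spiral staircase. No handle decompositions, S-equivalences, or Alexander polynomials are needed.
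\end{abstract}

\tableofcontents

\section{Introduction}

A sphere knot, i.e.\ a PL locally-flat embedding $S^{k}\into S^{k+2}$, is \emph{slice} if it bounds a locally-flat disk in $D^{k+3}$. Kervaire \cite{Ke} proved that every knot with $k$ even is slice. For $k=2n-1$ and $n>1$, Levine \cite{L69} proved that a knot is slice exactly when its Seifert form vanishes on a subspace of half the dimension.

Friedman \cite{F} took up the problem of classifying the slicing disks themselves. Two disk knots, i.e.\ proper PL locally-flat embeddings $D^k\into D^{k+2}$, are \emph{cobordant rel boundary} if they are the ends of a proper locally-flat embedding $D^k\times I\into D^{k+2}\times I$ that restricts to an isotopy of the boundary knots. For $k$ even, the classification follows at once from Kervaire's theorem. For $k$ odd, Friedman defined Seifert matrices of disk knots and established the following result, which we reprove here.

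\begin{theorem}[Theorem \ref{T: main}]
Let $n>1$, and let $A_0$, $A_1$ be any Seifert matrices for disk knots $L_0,L_1:D^{2n-1}\into D^{2n+1}$ whose boundary knots are equal, or just ambient isotopic. The disk knots are cobordant rel boundary if and only if the matrices are cobordant. In that case, the cobordism can be chosen to extend any given ambient isotopy between the boundary knots.
\end{theorem}

When the boundary knots are trivial, this amounts to Levine's theorem, which we take as known, as does \cite{F}. The task is to compute the Seifert form of the sphere knot $L_0\cup -L_1$. The difficulty is that the Seifert surfaces $V_0$, $V_1$ that define $A_0$, $A_1$ may meet the boundary sphere in unrelated Seifert surfaces $F_0$, $F_1$. To glue them, one must insert a cobordism from $F_0$ to $F_1$, and this might contribute to the form.

Friedman controls this contribution by proving that all Seifert matrices of a disk knot are rationally S-equivalent \cite[\S 6]{F}. His argument extends that of Levine \cite{L70} for sphere knots. It follows the matrix through each kind of interior and boundary handle attachment, with many cases, and uses the invariance of an Alexander polynomial. We instead choose a cobordism that contributes nothing.

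\begin{proposition}[Proposition \ref{P: spiral}]
Any two Seifert surfaces for a knot $K:S^{2n-2}\into S^{2n}$, $n>1$, are joined by a hypersurface $U\subset S^{2n}\times I$, with side boundary $K\times I$, whose intersection form on $H_n(U)$ is identically zero.
\end{proposition}

Away from $K\times I$, this $U$ is the part of the infinite cyclic cover of the knot exterior that lies between a lift of $F_0$ and a distant lift of $F_1$. Given $U$, Lefschetz duality shows that the Seifert form of $V_0\cup U\cup V_1$ has $A_0\boxplus -A_1$ as a subquotient, and a dimension count finishes the proof. Independence of the choice of Seifert surface, the hard step in \cite{F}, becomes a consequence:

\begin{corollary}[Corollary \ref{C: independence}]
For $n>1$, all Seifert matrices of a disk knot $D^{2n-1}\into D^{2n+1}$ are cobordant.
\end{corollary}

We use no result of \cite{F}. We do not reprove its finer statement on rational S-equivalence, which the classification turns out not to need.

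Several ideas here have earlier sources. Passing to $L_0\cup -L_1$ and working over $\Q$ are Friedman's. Comparing Seifert surfaces by means of their lifts to the infinite cyclic cover is familiar from Kakimizu \cite{Ka}. The related method of joining two surfaces by a chain of successively disjoint ones appears in Scharlemann--Thompson \cite{ST} and, in all dimensions, in Friedl--Hirsch--McDonald--Quintanilha--Zach \cite{FHMQZ}. When $F_0=F_1$, our $U$ is the spiral familiar from Zeeman's twist spinning \cite{Z}. The duality argument is a form of Novikov additivity \cite[\S 7]{AS}. For Seifert forms under cobordisms of general codimension two embeddings, studied by half-handle decompositions, see Borodzik--N\'emethi--Ranicki \cite{BNR}. The point we add is that a single spiral joins any two Seifert surfaces and has zero intersection form, and that this alone reduces Friedman's theorem to Levine's.

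Section \ref{S: basics} recalls Seifert forms and states the two theorems that we quote. Section \ref{S: cobordism} deduces the classification from the existence of $U$, and Section \ref{S: spiral} constructs $U$.

\section{Seifert form basics}\label{S: basics}

Throughout, $n>1$ and $I=[0,1]$. Manifolds and maps are PL, embeddings are locally flat, and homology has rational coefficients unless others are shown. Knots are embeddings, hence oriented, and we use the same letter for a knot and its image.

Let $L:D^{2n-1}\into D^{2n+1}$ be a disk knot with boundary knot $K\subset S^{2n}$. A \emph{Seifert surface} for $L$ is a compact oriented bicollared $2n$-manifold $V\subset D^{2n+1}$ with $\bd V=L\cup F$, where $F=V\cap S^{2n}$ is a Seifert surface for $K$. Seifert surfaces are oriented compatibly with their knots, and this gives each a positive side. The \emph{Seifert form} on $H_n(V)$ is $\theta_V(x,y)=\lk(x^+,y)$, where $x^+$ is $x$ pushed to the positive side and the linking number is taken in the ball. As usual, it determines the intersection form: up to a sign depending only on $n$,
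\begin{equation}\label{E: intersection}
x\cdot y=\theta_V(x,y)+(-1)^n\theta_V(y,x).
\end{equation}

By Lefschetz duality, the radical of the intersection form is the image of $H_n(\bd V)$. This equals the image of $H_n(F)$, since $H_n(\bd V,F)\cong H_n(L,K)=0$. A cycle in the interior of the ball bounds there, so it does not link any cycle in $S^{2n}$. Hence $\theta_V$ descends to a form $\bar\theta_V$ on
\[
\bar E(V)=\cok\bigl(H_n(F)\to H_n(V)\bigr)=H_n(V)/\text{radical}.
\]
A \emph{Seifert matrix} for $L$, in the sense of \cite[\S 2]{F}, is the matrix of $\bar\theta_V$ in a basis of the lattice $\cok(H_n(F;\Z)\to H_n(V;\Z))/\text{torsion}$.

A Seifert surface $W$ for a sphere knot $S^{2n-1}\into S^{2n+1}$ has a Seifert form $\theta_W$ on $H_n(W)$, defined in the same way. Here the intersection form is already nondegenerate, because $H_n(\bd W)=0$.

A bilinear form on a finite-dimensional rational vector space is \emph{metabolic} if it vanishes on a subspace of half the dimension. Square integer matrices $A_0$, $A_1$ are \emph{cobordant} if the block sum $A_0\boxplus -A_1$ is integrally congruent to a matrix $\left(\begin{smallmatrix}0&*\\ *&*\end{smallmatrix}\right)$ with square blocks of equal size. This holds if and only if $A_0\boxplus -A_1$ is metabolic over $\Q$, since a $d$-dimensional subspace of $\Q^{2d}$ meets $\Z^{2d}$ in a direct summand of rank $d$.

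Beyond textbook algebraic and PL topology, we use two results.

\begin{theorem}[Levine \cite{L69}]\label{T: Levine}
Let $n>1$, and let $W$ be any Seifert surface for a knot $\Sigma:S^{2n-1}\into S^{2n+1}$. Then $\Sigma$ is slice if and only if $\theta_W$ is metabolic.
\end{theorem}

Levine writes in terms of smooth submanifolds homeomorphic to spheres. The PL locally-flat form above, which is the one used in \cite{F}, is equivalent by codimension two smoothing \cite{W}.

The second result is the PL substitute for tubular neighborhoods. It expresses the fact that oriented normal block bundles \cite{RS} of codimension two are classified by their Euler classes.

\begin{theorem}[Wall \cite{W}]\label{T: Wall}
Let $M\subset Q$ be a proper codimension two submanifold, with $M$ and $Q$ compact and oriented. If $H^2(M,\bd M;\Z)=0$, then every compatibly oriented product neighborhood $\bd M\times D^2\into\bd Q$ of $\bd M$ extends to a product regular neighborhood $M\times D^2\into Q$ of $M$.
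\end{theorem}

\section{Cobordism rel boundary}\label{S: cobordism}

Let $L_0,L_1:D^{2n-1}\into D^{2n+1}$ be disk knots with boundary knots $K_0$, $K_1$. Let $h=\{h_s\}_{s\in I}$ be an ambient isotopy of $S^{2n}$ with $h_0=\id$ and $h_1K_0=K_1$. We write
\[
S^{2n+1}=\bd(D^{2n+1}\times I)=D_0\cup(S^{2n}\times I)\cup D_1,\qquad D_i=D^{2n+1}\times i.
\]
The disks $L_i\subset D_i$ and the trace $(x,s)\mapsto(h_sK_0(x),s)$ together form a sphere knot $\Sigma_h:\bd(D^{2n-1}\times I)\into S^{2n+1}$.

\begin{definition}
A \emph{cobordism along $h$} is an extension of $\Sigma_h$ to a proper embedding $D^{2n-1}\times I\into D^{2n+1}\times I$. The disk knots are \emph{cobordant rel boundary} if there is a cobordism along some $h$.
\end{definition}

A parametrization of the boundary of a disk extends over the disk by coning. So a cobordism along $h$ exists if and only if $\Sigma_h$ is slice.

\textbf{N.B.} We orient $S^{2n+1}$ to agree with $D_0$. It then disagrees with $D_1$, so linking numbers in $D_1$ change sign.

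We need one standard piece of linear algebra. The symbol $\perp$ always refers to the intersection form.

\begin{lemma}\label{L: reduction}
Let $\theta$ be a bilinear form on a finite-dimensional rational vector space $H$ such that $x\cdot y=\theta(x,y)+(-1)^n\theta(y,x)$ is nondegenerate. Suppose that $R\subset P=R^\perp$ and $\theta(P,R)=\theta(R,P)=0$. Then $\theta$ is metabolic if and only if the form it induces on $P/R$ is metabolic.
\end{lemma}

\begin{proof}
Put $d=\frac12\dim H$ and $r=\dim R$, so that $\dim P/R=2(d-r)$. If the induced form vanishes on a subspace of dimension $d-r$, then $\theta$ vanishes on its preimage in $P$, which has dimension $d$.

Conversely, suppose that $\theta$ vanishes on a subspace $M$ of dimension $d$. Then $M=M^\perp$, so $M\cap P=(M+R)^\perp$ has dimension $d-r+\dim(M\cap R)$. Its image in $P/R$ has dimension $d-r$, and the induced form vanishes there.
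\end{proof}

\begin{theorem}\label{T: gluing}
Let $V_0$, $V_1$ be any Seifert surfaces for $L_0$, $L_1$. Then $\Sigma_h$ has a Seifert surface $W$ such that $\theta_W$ is metabolic if and only if $\bar\theta_{V_0}\boxplus-\bar\theta_{V_1}$ is metabolic.
\end{theorem}

\begin{proof}
Let $F_i=V_i\cap S^{2n}$. Apply Proposition \ref{P: spiral}, below, to the Seifert surfaces $F_0$ and $h_1^{-1}(F_1)$ for $K_0$, and move the result by $(x,s)\mapsto(h_s(x),s)$. We obtain a hypersurface $U\subset S^{2n}\times I$ with zero intersection form, bounded by $F_0\times0$, $F_1\times1$, and the trace $T\cong S^{2n-2}\times I$ of $K_0$. Placing $V_i$ in $D_i$, we get a Seifert surface
\[
W=V_0\cup U\cup V_1
\]
for $\Sigma_h$. Let $P$ and $R$ be the images of $H_n(V_0\sqcup V_1)$ and $H_n(U)$ in $H_n(W)$.

We first show that $P=R^\perp$. By excision and Lefschetz duality, the map sending $x\in H_n(W)$ to the functional $u\mapsto x\cdot u$ on $H_n(U)$ is, up to sign, the composite
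\[
H_n(W)\to H_n(W,V_0\sqcup V_1)\cong H_n(U,F_0\sqcup F_1)\to H_n(U,\bd U)\cong H_n(U)^*.
\]
The first arrow has kernel $P$. The second is injective, because
\[
H_n(\bd U,F_0\sqcup F_1)\cong H_n(T,\bd T)\cong H_{n-1}(S^{2n-2})=0.
\]
Thus $P=R^\perp$. Since the intersection form of $U$ is zero, we also have $R\subset R^\perp=P$.

Next, a cycle in the interior of $V_i$ bounds in the interior of the ball $D_i$, and so do its push-offs. It therefore links nothing outside $D_i$. This gives $\theta_W(P,R)=\theta_W(R,P)=0$, and it also shows that $\theta_W$ pulls back to $\theta_{V_0}\boxplus-\theta_{V_1}$ on $H_n(V_0)\oplus H_n(V_1)$.

Finally, consider the surjection $H_n(V_0)\oplus H_n(V_1)\to P/R$. It preserves Seifert forms, hence intersection forms by \eqref{E: intersection}. The intersection form on $P/R$ is nondegenerate, as $P^\perp=R$. So the kernel of the surjection is exactly the radical of the intersection form on its source. It follows that $P/R\cong\bar E(V_0)\oplus\bar E(V_1)$, with induced form $\bar\theta_{V_0}\boxplus-\bar\theta_{V_1}$. Now apply Lemma \ref{L: reduction}.
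\end{proof}

\begin{theorem}\label{T: main}
Let $A_0$, $A_1$ be any Seifert matrices for disk knots $L_0,L_1:D^{2n-1}\into D^{2n+1}$, $n>1$, with ambient isotopic boundary knots. Then $L_0$ and $L_1$ are cobordant rel boundary if and only if $A_0$ and $A_1$ are cobordant. In that case, there is a cobordism along every ambient isotopy from $K_0$ to $K_1$.
\end{theorem}

\begin{proof}
Fix any such isotopy $h$, and apply Theorem \ref{T: gluing} to the Seifert surfaces that define $A_0$ and $A_1$. A cobordism along $h$ exists if and only if $\Sigma_h$ is slice. By Theorem \ref{T: Levine}, this happens if and only if $\theta_W$ is metabolic, and hence if and only if $A_0\boxplus-A_1$ is metabolic. The last condition says that $A_0$ and $A_1$ are cobordant, and it does not involve $h$.
\end{proof}

\begin{corollary}\label{C: independence}
Any two Seifert matrices of a disk knot $L:D^{2n-1}\into D^{2n+1}$, $n>1$, are cobordant.
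\end{corollary}

\begin{proof}
The product $L\times I$ is a cobordism rel boundary from $L$ to itself.
\end{proof}

\section{Joining Seifert surfaces}\label{S: spiral}

It remains to prove the following proposition. Nothing from Section \ref{S: cobordism} is used in its proof.

\begin{proposition}\label{P: spiral}
Let $F_0$, $F_1$ be Seifert surfaces for a knot $K:S^{2n-2}\into S^{2n}$, $n>1$. There is a compact oriented bicollared hypersurface $U\subset S^{2n}\times I$ such that
\begin{enumerate}
\item $\bd U=(F_0\times0)\cup(K\times I)\cup(F_1\times1)$;
\item $U$ meets $S^{2n}\times i$ in $F_i\times i$, and their positive sides agree, for $i=0,1$;
\item the intersection form on $H_n(U)$ is zero.
\end{enumerate}
\end{proposition}

\subsection{Standard position near the knot}

Write $\bd D^2=S^1=\R/\Z$, and let $J\subset D^2$ be the radius ending at $0\in S^1$. We may assume that $K$ has a regular neighborhood $N=K\times D^2$ with
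\[
F_0\cap N=F_1\cap N=K\times J.
\]
For smooth knots this is the usual uniqueness of the normal framing, since $H^1(K;\Z)=0$. Here is the PL argument. Note that we are free to move the data by any homeomorphism of $(S^{2n},K)\times I$ that preserves the ends and the orientations.

A collar and a bicollar of $F_i$ give an oriented product neighborhood $\nu_i:K\times D^2\into S^{2n}\times i$ with $\nu_i^{-1}(F_i\times i)=K\times J$. Since $H^2(K\times I,K\times\bd I;\Z)\cong H^1(K;\Z)=0$, Theorem \ref{T: Wall} extends these to a product neighborhood $\nu$ of $K\times I$. By uniqueness of regular neighborhoods, we may take its image to be a product $N\times I$. Let $X$ be the closure of $S^{2n}-N$. The map $(\nu_0\times\id)\circ\nu^{-1}$ on $N\times I$ and the identity on $X\times0$ combine to give a self-homeomorphism of their union. This extends over $X\times I$, because $X\times I$ is a collar on $(X\times0)\cup(\bd X\times I)$. The extension puts $F_0$ and $F_1$ in the required position.

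\subsection{The spiral}

The exterior $X$ is a homology circle with $\bd X=K\times S^1$. For $i=0,1$, choose a map $f_i:X\to S^1$ that is the projection on $\bd X$ and has $F_i\cap X$ as the transverse preimage of $0$. (Use the normal coordinate on a bicollar $(F_i\cap X)\times[-\epsilon,\epsilon]$, and send the rest of $X$ into the arc $[\epsilon,1-\epsilon]$.)

The difference $f_0-f_1$ vanishes on $\bd X$, which carries a generator of $H_1(X;\Z)$. It therefore lifts to a function $g:X\to\R$. \emph{Add a large integer to $g$, so that $g>0$ everywhere.} On $\bd X$, the function $g$ is a constant integer $m$. Extend it over $N$ by the same constant, and put
\[
Y=\{(x,s)\in S^{2n}\times\R: 0\le s\le g(x)\}.
\]
There is a PL homeomorphism $Y\cong S^{2n}\times I$ covering the identity of $S^{2n}$: triangulate so that $g$ is linear on simplices, and match up the standard subdivisions of the prisms. So it suffices to construct $U$ in $Y$.

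The infinite cyclic cover of $X$ is the graph of the multivalued function $f_0$,
\[
\td X=\{(x,s)\in X\times\R: s\equiv f_0(x)\bmod 1\}.
\]
Let $U'=\td X\cap Y$. This is the zero set, in the part of $Y$ over $X$, of the circle-valued function
\[
f_0(x)-s=f_1(x)+(g(x)-s).
\]
The left side shows that $U'$ meets the bottom $s=0$ transversely in $F_0\cap X$. The right side shows that it meets the top $s=g(x)$ transversely in $F_1\cap X$. Elsewhere it is locally a graph over $X$. So $U'$ is a bicollared hypersurface, and it is a codimension zero submanifold of $\td X$. Its positive side, the one toward which this function increases, agrees with those of $F_0$ and $F_1$.

Over $\bd X$, the hypersurface $U'$ is $K\times\gamma$, where $\gamma$ is the helix $\{(s\bmod 1,s):0\le s\le m\}$ on the boundary of the cylinder $D^2\times[0,m]$. Let $B$ be the cone from the center of this cylinder on the arc $(J\times0)\cup\gamma\cup(J\times m)$. It is a disk bounded by that arc and the axis of the cylinder. Then
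\[
U=U'\cup(K\times B)
\]
satisfies conditions 1 and 2.

\subsection{The intersection form}

The piece $K\times B$ is just an external collar on $K\times\gamma$. Hence every class in $H_n(U)$ comes from $U'$, and intersection numbers in $U$ can be computed in $\td X$. The next lemma therefore gives condition 3 and completes the proof of Proposition \ref{P: spiral}.

\begin{lemma}
The intersection form on $H_n(\td X)$ is zero.
\end{lemma}

\begin{proof}
Let $t$ be the covering translation. As in Milnor \cite{M}, the short exact sequence $0\to C_*(\td X)\xrightarrow{t-1}C_*(\td X)\to C_*(X)\to0$ gives an exact sequence
\[
H_n(\td X)\xrightarrow{t-1}H_n(\td X)\to H_n(X).
\]
The last group is zero, since $X$ is a homology circle and $n>1$. Thus $t-1$ is onto.

For $x,y\in H_n(\td X)$, set $\lambda(x,y)=\sum_j(x\cdot t^jy)\,t^j$. Cycles are compact, so this is a Laurent polynomial, and $\lambda(tx,y)=t\lambda(x,y)$. Since $x$ is divisible by every power of $t-1$, so is $\lambda(x,y)$. Hence $\lambda(x,y)=0$, and in particular its constant term $x\cdot y$ is zero.
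\end{proof}

\begin{remark}
It does not matter whether Seifert surfaces are required to be connected. Since $\td X$ is connected and noncompact, every component of $U'$ meets the top or the bottom of $Y$. So the surface $W$ of Theorem \ref{T: gluing} is connected whenever $V_0$ and $V_1$ are.
\end{remark}

\end{document}
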